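\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\st}{\preccurlyeq}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gtp}{\mathrm{ortp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mclaim}[theorem]{Major Claim}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
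\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
Paolini and Shelah proved that every local (that is, tame) abstract elementary class of modules is almost stable, and deduced stability from amalgamation and a strongly compact cardinal. We remove both the locality assumption and the large cardinal. Let $\fK$ be any abstract elementary class of modules and let $\kappa=\LS(\fK)$. We prove in $\mathrm{ZFC}$ that $\fK$ is almost stable, starting below $\beth_{(2^\kappa)^+}$. If $\fK$ has amalgamation, then it is stable in every $\lambda=\lambda^{2^\kappa}$, and it is automatically $2^{2^\kappa}$-local. Both stability bounds are optimal. We also construct a class of modules with countable L\"owenheim--Skolem number which is not $\lambda$-local for any $\lambda$ below the first measurable cardinal, answering a question of Paolini and Shelah.
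\end{abstract}

\title[Stability and locality of AECs of modules]{Stability and locality of abstract elementary classes of modules in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of Baur \cite{baur} and Fisher \cite{fisher}, complete first-order theories of modules are stable. Mazari-Armida \cite{armida} asked whether this remains true for abstract elementary classes (AECs) of modules with pure embeddings. Paolini and Shelah \cite{PS} gave a counterexample, a variation of which appears in \cite{HMW1}. They also isolated a weaker property, \emph{almost stability}, in which one counts only the types realized in a single extension. It coincides with stability under amalgamation. Their positive theorem \cite[Theorem~1.3]{PS} says that an AEC of modules is almost stable provided that it is local (a.k.a.\ tame). Since locality follows from a strongly compact cardinal above the L\"owenheim--Skolem number \cite{boney}, such a cardinal makes an AEC of modules with amalgamation stable \cite[Corollary~1.4]{PS}.

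Carnevale and Paolini \cite{CP} extended the positive theorem to a family of $\mu$-AECs, again assuming locality. They were able to dispense with this assumption for certain submodel relations on the class of all $R$-modules. This leaves the following problem.

\begin{question}\label{q:main}
Is every AEC of modules almost stable? Is it provable in $\mathrm{ZFC}$ that every AEC of modules with amalgamation is stable?
\end{question}

We show that both answers are positive. Nothing is assumed about the ring or about the strong submodel relation, and all our theorems are proved in $\mathrm{ZFC}$.

\begin{theorem}\label{th:almost}
Let $\fK$ be an AEC of $R$-modules and $\kappa=\LS(\fK)$. There is $\theta<\beth_{(2^\kappa)^+}$ such that $\fK$ is almost $\lambda$-stable for every infinite $\lambda=\lambda^\theta$.
\end{theorem}

Amalgamation gives a much smaller bound. It also turns the hypothesis of \cite[Theorem~1.3]{PS} into a conclusion.

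\begin{theorem}\label{th:ap}
Let $\fK$ be an AEC of $R$-modules with amalgamation and $\kappa=\LS(\fK)$.
\begin{enumerate}[(1)]
\item $\fK$ is $\lambda$-stable for every infinite $\lambda=\lambda^{2^\kappa}$.
\item $\fK$ is $2^{2^\kappa}$-local.
\end{enumerate}
\end{theorem}

In particular, this settles Mazari-Armida's question for classes with amalgamation.

\begin{corollary}
Every AEC of modules with pure embeddings which has amalgamation is stable and local.
\end{corollary}

Neither of the two stability bounds can be improved.

\begin{theorem}\label{th:sharp}
For every infinite $\kappa$ there is a ring $R$ of size $\kappa$ with the following properties.
\begin{enumerate}[(1)]
\item Some AEC of $R$-modules with amalgamation and L\"owenheim--Skolem number $\kappa$ is stable in $\lambda\geq\kappa$ if and only if $\lambda^{2^\kappa}=\lambda$.
\item For every $\alpha<(2^\kappa)^+$, some AEC of $R$-modules with L\"owenheim--Skolem number $\kappa$ is not almost $\lambda$-stable for any $\lambda$ with $\kappa\leq\lambda\leq\beth_\alpha$.
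\end{enumerate}
\end{theorem}

For AECs of arbitrary structures, a lower bound like (2) for the first stability cardinal is due to Leung \cite{leung1}.

Herden, Mazari-Armida and Walton \cite{HMW2} constructed, for each regular uncountable $\mu$ below the first measurable cardinal, an AEC of abelian groups which is not $({<}\mu)$-local. That class has L\"owenheim--Skolem number $2^\mu$. Our last theorem gives failures far above the L\"owenheim--Skolem number. It shows that amalgamation is needed in Theorem~\ref{th:ap}(2), and that, if there is no measurable cardinal, Theorem~\ref{th:almost} covers classes to which \cite[Theorem~1.3]{PS} does not apply.

\begin{theorem}\label{th:nonlocal}
There are a countable ring $R$ and an AEC $\fK$ of $R$-modules with $\LS(\fK)=\aleph_0$ which is not $\lambda$-local for any infinite $\lambda$ below the first measurable cardinal (for any infinite $\lambda$ at all, if there is no measurable cardinal).
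\end{theorem}

This answers \cite[Question~1.6(2)]{PS} positively, as conjectured there. It also answers \cite[Question~1.6(1)]{PS} positively, since the first strongly compact cardinal can be the first measurable one \cite{magidor}.

The proof in \cite{PS} counts syntactic types and uses locality to pass to orbital types. We show instead that the sum of a suitable large submodel and a suitable submodule of bounded size is again a strong submodel. The isomorphism type of this sum then determines the orbital type. For locality we prove that certain external sums belong to the class, and we amalgamate over one of them.

Two ingredients come from earlier work, although we prove the versions we need. Claims~\ref{cl:cover} and~\ref{cl:proj} are a form of Shelah's infinitary quantifier elimination for modules \cite{977}, recently revisited by Banerjee \cite{banerjee}. Claim~\ref{cl:rank} is a form of the definability of strong submodels due to Shelah and Villaveces \cite{1184}; see also \cite{leung2}. Quotients of modules by their traces on elementary submodels, which appear in Section~\ref{sec:local}, were used by Cox \cite{cox} to study deconstructibility. The recent preprint \cite{BM} also concerns stability in abstract classes. Its text was not available to us, so we cannot compare its results with ours.

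We do not know the answers to the following questions.

\begin{question}
\begin{enumerate}[(1)]
\item Can $2^{2^\kappa}$ be lowered in Theorem~\ref{th:ap}(2)?
\item Can the stability bounds be lowered for classes with pure embeddings?
\end{enumerate}
\end{question}

\section{Preliminaries}

For background on AECs see \cite{baldwin}.

\begin{notation}
Until Section~\ref{sec:examples}, $\fK=(\bK,\st)$ is an AEC of left $R$-modules and $\kappa=\LS(\fK)$. As usual, $\kappa\geq|R|+\aleph_0$. \emph{Small} means of size at most $\kappa$, and $M$ is \emph{strong} in $N$ if $M\st N$. An \emph{index set} $J$ is a disjoint union of finitely many (and at least one) copies of $\kappa$. We regard $N^J$ as an abelian group, and write $\ran\bar x$ for the set of entries of $\bar x\in N^J$.
\end{notation}

We freely use that the union of a $\st$-directed system belongs to $\bK$, is a strong extension of each member, and is strong in $N$ if all members are. Also, up to isomorphism there are at most $2^\kappa$ small modules with $\kappa$ named elements and finitely many named subsets.

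\begin{definition}
Consider triples $(a,A,N)$ with $N\in\bK$, $A\subseteq N$ and $a\in N$. Two triples $(a_1,A,N_1)$ and $(a_2,A,N_2)$ are \emph{atomically equivalent} if there are $\fK$-embeddings $f_1,f_2$ of $N_1,N_2$ into a common model which fix $A$ pointwise and satisfy $f_1(a_1)=f_2(a_2)$. The \emph{orbital type} $\gtp(a/A;N)$ is the class of $(a,A,N)$ under the transitive closure of this relation. Under amalgamation the relation is already transitive. Let $\lambda$ be an infinite cardinal.
\begin{enumerate}[(1)]
\item $\fK$ is \emph{$\lambda$-stable} if for each $M\in\bK$ of size $\lambda$ there are at most $\lambda$ types $\gtp(a/M;N)$, as $N\succcurlyeq M$ and $a\in N$ vary.
\item $\fK$ is \emph{almost $\lambda$-stable} if this holds for each fixed $N\succcurlyeq M$, as $a\in N$ varies.
\item $\fK$ is \emph{(almost) stable} if it is (almost) $\lambda$-stable for unboundedly many $\lambda$.
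\item $\fK$ is \emph{$\lambda$-local} if distinct types over a model $M$, realized in strong extensions of $M$, have distinct restrictions to some $A\subseteq M$ with $|A|\leq\lambda$.
\end{enumerate}
\end{definition}

The next fact is the usual construction of special models. We recall the argument because we assume neither joint embedding nor the existence of large models.

\begin{fact}\label{f:monster}
Suppose that $\fK$ has amalgamation, $N\in\bK$ and $\mu\geq|N|+\kappa$. There is $\fC\succcurlyeq N$ with the following properties.
\begin{enumerate}[(1)]
\item Every isomorphism between strong submodels of $\fC$ of size $\leq\mu$ extends to an automorphism of $\fC$.
\item If $A\st B$, $|A|\leq\mu$ and $|B|\leq|\fC|+\mu$, then every $\fK$-embedding $A\to\fC$ extends to a $\fK$-embedding $B\to\fC$.
\item If $M\st\fC$, $|M|\leq\mu$ and $\gtp(a/M;\fC)=\gtp(b/M;\fC)$, then some automorphism of $\fC$ fixes $M$ pointwise and sends $a$ to $b$.
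\end{enumerate}
\end{fact}

\begin{proof}
Let $\mu_i=\beth_i(\mu)$. By amalgamation there is a continuous chain $(C_i:i<\mu^+)$ with $C_0=N$ and $|C_i|\leq\mu_i$, such that whenever $A\st C_i$, $A\st B$ and $|B|\leq\mu_i$, the model $B$ embeds into $C_{i+1}$ over $A$. Let $\fC$ be its union. Every subset of $\fC$ of size $\leq\mu$ lies in some $C_j$.

For (1), extend the isomorphism to an embedding $C_j\to C_{j+1}$, extend the inverse to an embedding $C_{j+1}\to C_{j+2}$, and continue back and forth, taking unions at limits. For (2), write $B$ as the union of a continuous chain $(B_i:j\leq i<\mu^+)$ with $B_j=A$ and $|B_i|\leq\mu_i$, and successively embed $B_i$ into $C_{i+1}$. For (3), cut an amalgam witnessing the equality down to size $\leq\mu$, and apply (2) and then (1).
\end{proof}

\begin{fact}[{\L o\'s, Eda; see \cite[Chapter~III, \S3]{EM}}]\label{f:eda}
For any set $X$, every homomorphism $\mathbb Z^X\to\mathbb Z$ is a finite integer combination of maps $\lim_U$, where $U$ is a countably complete ultrafilter on $X$ and $\lim_U f$ is the value that $f$ takes on a set in $U$.
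\end{fact}

\section{Almost stability without locality}\label{sec:almost}

In this section we prove Theorems~\ref{th:almost} and~\ref{th:ap}(1). We begin with abelian groups. Throughout, $\theta$ is an infinite cardinal.

\begin{definition}
Let $G$ be an abelian group, $\cH$ a set of subgroups of $G$, and $I$ a subgroup of $G$.
\begin{enumerate}[(1)]
\item Two elements of $G$ lie in the same \emph{$(\cH,I)$-cell} if they belong to exactly the same cosets $c+H$ with $c\in I$ and $H\in\cH$.
\item A set $X\subseteq G$ is \emph{$(\theta,\cH)$-constructible} if it is a union of $(\cH,I)$-cells for some $I$ of size $\leq2^\theta$. It is \emph{$\theta$-constructible} if this holds for some $\cH$ with $|\cH|\leq\theta$.
\item $\cH$ is \emph{closed} if for every $\cU\subseteq\cH$ the subgroup $\bigcap\cU$ is a union of members of $\cH$. Here $\bigcap\emptyset=G$.
\end{enumerate}
\end{definition}

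\begin{observation}\label{o:cells}
\begin{enumerate}[(1)]
\item The $(\theta,\cH)$-constructible sets include all cosets of members of $\cH$. They are closed under complements and under unions of at most $2^\theta$ sets.
\item If every member of $\cH$ is a union of members of $\cH'$, then $(\theta,\cH)$-constructible sets are $(\theta,\cH')$-constructible.
\item Let $Y$ be the $(\cH,I)$-cell of $x$. The objects
\[
\cU_Y=\{H\in\cH:x\in I+H\},\qquad L_Y=\bigcap\cU_Y,\qquad D_Y=x+L_Y
\]
do not depend on the choice of $x\in Y$, and
\[
Y=D_Y\setminus\bigcup\{I+H:H\in\cH\setminus\cU_Y\}.
\]
\item If $|\cH|\leq\theta$ and $|I|\leq2^\theta$, there are at most $(2^\theta)^\theta=2^\theta$ cells.
\end{enumerate}
\end{observation}

\begin{claim}\label{cl:cover}
Let $(K_i:i<\theta)$ be subgroups of an abelian group $L$. There is $W\subseteq L$ of size $\leq2^\theta$ such that, whenever each $C_i$ is empty or a coset of $K_i$ in $L$ and $W\subseteq\bigcup_{i<\theta}C_i$, we have $L=\bigcup_{i<\theta}C_i$.
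\end{claim}

\begin{proof}
Choose an increasing sequence $(W_\xi:\xi<\theta^+)$ of subsets of $L$ of size $\leq2^\theta$ with the following property. If $u\subseteq\theta$, $w_i\in W_\xi$ for $i\in u$, and $\bigcup_{i\in u}(w_i+K_i)\neq L$, then $W_{\xi+1}$ has a point outside this union. Let $W=\bigcup_\xi W_\xi$.

Suppose that the $C_i$ cover $W$. Let $u=\{i:C_i\cap W\neq\emptyset\}$ and pick $w_i\in C_i\cap W$ for $i\in u$. All the $w_i$ lie in one $W_\xi$. The cosets $w_i+K_i$ cover $W_{\xi+1}$, so they cover $L$.
\end{proof}

\begin{claim}\label{cl:proj}
Let $\pi:G\times G'\to G$ be the projection and let $\cH$ be a set of at most $\theta$ subgroups of $G\times G'$. Put $\cH^\pi=\{\pi(\bigcap\cU):\cU\subseteq\cH\}$.
\begin{enumerate}[(1)]
\item Let $Y$ be an $(\cH,I)$-cell. There is $W_Y\subseteq L_Y\cap\ker\pi$ of size $\leq2^\theta$ such that, for all $d\in D_Y$,
\[
\pi(d)\in\pi(Y)\iff d+w\in Y\text{ for some }w\in W_Y.
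\]
\item If $X$ is $(\theta,\cH)$-constructible, then $\pi(X)$ is $(\theta,\cH^\pi)$-constructible, and hence $2^\theta$-constructible.
\item If moreover $\cH$ is closed, then $\pi(X)$ is $(\theta,\{\pi(H):H\in\cH\})$-constructible.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Let $L=L_Y\cap\ker\pi$. The points of $D_Y$ above $\pi(d)$ form the set $d+L$. For $H\in\cH\setminus\cU_Y$, the set $C_H=\{w\in L:d+w\in I+H\}$ is empty or a coset of $K_H=L\cap(I+H)$. For $w\in L$ we have $d+w\in Y$ if and only if $w$ lies in no $C_H$. The groups $K_H$ do not depend on $d$, so Claim~\ref{cl:cover} provides $W_Y$.

(2) By Observation~\ref{o:cells} it suffices to treat a single $(\cH,I)$-cell $Y$, where $|I|\leq2^\theta$. Let $I'$ be generated by $I\cup W_Y$. Suppose that $d\in D_Y$ and $\pi(d)\notin\pi(Y)$, and let $Z$ be the $(\cH,I')$-cell of $d$. Then $\cU_Y\subseteq\cU_Z$, so $D_Z\subseteq D_Y$.

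We check that $\pi(D_Z)$ misses $\pi(Y)$. Let $d'\in D_Z$ and $w\in W_Y$. Since $d+w\in D_Y\setminus Y$, there is $H\in\cH\setminus\cU_Y$ with $d+w\in I+H$. Then $H\in\cU_Z$, so $d'-d\in H$ and $d'+w\in I+H$. Thus $d'+w\notin Y$. As $w$ was arbitrary, (1) gives $\pi(d')\notin\pi(Y)$.

Hence $\pi(Y)$ is obtained from $\pi(D_Y)$ by removing at most $2^\theta$ sets $\pi(D_Z)$. All these sets are cosets of members of $\cH^\pi$.

(3) Each member of $\cH^\pi$ is a union of groups $\pi(H)$ with $H\in\cH$. Apply Observation~\ref{o:cells}(2).
\end{proof}

We now return to $\fK$.

\begin{notation}
For $N\in\bK$ define a decreasing sequence of families $\cA_\alpha(N)$ as follows.
\begin{enumerate}[(a)]
\item $\cA_0(N)$ consists of the small submodules of $N$ which belong to $\bK$.
\item $A\in\cA_{\alpha+1}(N)$ if $A\in\cA_\alpha(N)$ and every small subset of $N$ is contained in some $B\in\cA_\alpha(N)$ with $A\st B$.
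\item At limit ordinals we take intersections.
\end{enumerate}
For an index set $J$ let
\[
S^J_\alpha(N)=\{\bar x\in N^J:\ran\bar x\in\cA_\alpha(N)\},\qquad S^J(N)=\{\bar x\in N^J:\ran\bar x\st N\}.
\]
We write $S(N)$ for $S^{\kappa\sqcup\kappa}(N)\subseteq N^\kappa\times N^\kappa$, and $\pi$ for the projection to the first factor. The L\"owenheim--Skolem axiom gives $\pi(S(N))=N^\kappa$.
\end{notation}

\begin{claim}\label{cl:rank}
There is $\alpha_*<(2^\kappa)^+$ such that, for every $N\in\bK$, the family $\cA_{\alpha_*}(N)$ consists exactly of the small strong submodels of $N$.
\end{claim}

\begin{proof}
By induction on $\alpha$, using coherence, every small strong submodel of $N$ lies in $\cA_\alpha(N)$. Let $\delta=(2^\kappa)^+$ and suppose that no $\alpha<\delta$ is as required.

Call a pair $A\subseteq C$ of small members of $\bK$ \emph{persistent} if for every $\alpha<\delta$ there are $N\in\bK$ and a $\fK$-embedding $f:C\to N$ with $f(A)\in\cA_\alpha(N)$. As the families $\cA_\alpha(N)$ decrease, it suffices to have this for unboundedly many $\alpha<\delta$.

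For each $\alpha<\delta$ choose $N$ and $A\in\cA_\alpha(N)$ with $A\not\st N$, and a small $C\st N$ containing $A$. Then $A\not\st C$. One isomorphism type of $(A,C)$ occurs unboundedly often. So there is a persistent pair $(A_0,C_0)$ with $A_0\not\st C_0$.

Suppose that $(A_n,C_n)$ is persistent. For each $\alpha<\delta$ choose $f:C_n\to N$ with $f(A_n)\in\cA_{\alpha+1}(N)$. Choose $B\in\cA_\alpha(N)$ with $f(A_n)\st B$ and $f(C_n)\subseteq B$, and a small $C\st N$ containing $B$. By coherence $f(C_n)\st C$. One isomorphism type of $(B,C,f)$ occurs unboundedly often. This gives a persistent pair $(A_{n+1},C_{n+1})$ with
\[
A_n\st A_{n+1},\qquad C_n\st C_{n+1},\qquad C_n\subseteq A_{n+1}.
\]
Both $A_0$ and $C_0$ are strong in $\bigcup_nA_n=\bigcup_nC_n$. By coherence $A_0\st C_0$, a contradiction.
\end{proof}

\begin{mclaim}\label{mc:constr}
\begin{enumerate}[(A)]
\item There is $\theta=\theta^\kappa<\beth_{(2^\kappa)^+}$ such that, for every $N\in\bK$, the set $S(N)$ is $(\theta,\cH)$-constructible for some closed $\cH$ of size $\leq\theta$.
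\item Let $\fC$ be as in Fact~\ref{f:monster} and $\theta=2^\kappa$. For an index set $J$, let $\cH_J$ be the set of subgroups of $\fC^J$ generated by a single $\Aut(\fC)$-orbit. Then $\cH_J$ is closed, $|\cH_J|\leq\theta$, and $S^J(\fC)$ is $(\theta,\cH_J)$-constructible.
\end{enumerate}
\end{mclaim}

\begin{proof}
Let $\mathcal E_J$ be the set of solution groups in $N^J$ of single equations $\sum r_jx_j=0$. It has size $\leq\kappa$. The equations satisfied by a tuple determine whether its range is a submodule, and they determine the generated submodule up to an isomorphism preserving the tuple. So $S^J_0(N)$ is a union of $(\mathcal E_J,0)$-cells. Likewise, the condition $\ran\bar x\st\ran\bar x\bar u\bar v$ defines a union of $(\mathcal E_{J\sqcup\kappa\sqcup\kappa},0)$-cells.

Now $\bar x\in S^J_{\alpha+1}(N)$ if and only if $\bar x\in S^J_\alpha(N)$ and
\begin{equation}\label{eq:rec}
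\forall\bar u\in N^\kappa\ \exists\bar v\in N^\kappa\ \bigl(\bar x\bar u\bar v\in S_\alpha^{J\sqcup\kappa\sqcup\kappa}(N)\text{ and }\ran\bar x\st\ran\bar x\bar u\bar v\bigr).
\end{equation}
Thus a successor step consists of two projections and finitely many Boolean operations. By Claim~\ref{cl:rank}, $S^J(N)=S^J_{\alpha_*}(N)$.

(A) Put $\theta_0=\kappa$ and $\theta_{\alpha+1}=2^{2^{\theta_\alpha}}$, and take suprema at limits. By induction on $\alpha$, simultaneously for all $J$, the set $S^J_\alpha(N)$ is $\theta_\alpha$-constructible. At successors use \eqref{eq:rec} and Claim~\ref{cl:proj}(2). At a limit $\alpha$ take the union of the families of subgroups used so far, noting that $|\alpha|\leq\theta_\alpha$. Let $\theta=2^{\theta_{\alpha_*}}$ and close the final family under arbitrary intersections. Since $\alpha_*<(2^\kappa)^+$, we have $\theta<\beth_{(2^\kappa)^+}$.

(B) Every tuple in $\fC^J$ lies in a small strong submodel. By Fact~\ref{f:monster}(1) there are therefore at most $2^\kappa$ orbits, so $|\cH_J|\leq\theta$. Every $\Aut(\fC)$-invariant subgroup of $\fC^J$ is a union of members of $\cH_J$. The members of $\mathcal E_J$ are invariant, and so are intersections and projections of invariant subgroups. Hence $\cH_J$ is closed. Moreover, by Claim~\ref{cl:proj}(2) and Observation~\ref{o:cells}(2), the projection to $\fC^J$ of a $(\theta,\cH_{J\sqcup\kappa})$-constructible set is $(\theta,\cH_J)$-constructible. The same induction now shows that $S^J_\alpha(\fC)$ is $(\theta,\cH_J)$-constructible for all $\alpha\leq\alpha_*$.
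\end{proof}

\begin{hypothesis}\label{h:N}
In the next two claims, $N\in\bK$, $\theta=\theta^\kappa$, and $S(N)$ is $(\theta,\cH)$-constructible for a closed $\cH$ of size $\leq\theta$. A submodule $A\subseteq N$ is called \emph{$\cH$-pure} if for all $H\in\cH$ and $\bar x\in A^\kappa\cap\pi(H)$ there is $\bar v\in A^\kappa$ with $(\bar x,\bar v)\in H$.
\end{hypothesis}

\begin{claim}\label{cl:pure}
There is $N_*\subseteq N$ of size $\leq2^\theta$ such that every $\cH$-pure submodule $A$ containing $N_*$ belongs to $\bK$ and is strong in $N$.
\end{claim}

\begin{proof}
Write $S(N)$ as a union of at most $2^\theta$ cells. For each of these cells $Y$ choose $d_Y\in Y$, and choose $W_Y$ as in Claim~\ref{cl:proj}(1). Let $N_*$ consist of the entries of all the $d_Y$ and of all members of the $W_Y$.

Let $\bar x\in A^\kappa$. Then $\bar x\in\pi(Y)$ for one of these cells, so $\bar x-\pi(d_Y)\in A^\kappa\cap\pi(L_Y)$. As $\cH$ is closed, this tuple lies in $\pi(H)$ for some $H\in\cH$ with $H\subseteq L_Y$. By purity there is $d\in D_Y$, with entries in $A$, such that $\pi(d)=\bar x$. For some $w\in W_Y$ we have $d+w\in Y$. This tuple extends $\bar x$, has entries in $A$, and lists a strong submodel of $N$.

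So every small subset of $A$ lies in a small strong submodel of $N$ contained in $A$. By coherence these submodels form a $\st$-directed system with union $A$.
\end{proof}

\begin{claim}\label{cl:count}
If $M\st N$ and $|M|=\lambda=\lambda^\theta$ is infinite, then at most $\lambda$ types over $M$ are realized in $N$.
\end{claim}

\begin{proof}
We have $\lambda\geq2^\theta$ and $\lambda^\kappa=\lambda$. Closing under witnesses in $\kappa^+$ steps, choose an $\cH$-pure submodule $A\supseteq M\cup N_*$ of size $\lambda$.

Let $a\in N$. Since $\theta^\kappa=\theta$, a similar closure gives a submodule $B\ni a$ of size $\leq\theta$ such that:
\begin{enumerate}[$(\star_1)$]
\item if $H\in\cH$ and $\bar b\in B^\kappa\cap(A^\kappa+\pi(H))$, then $(\bar b-\bar m,\bar v)\in H$ for some $\bar m\in A^\kappa$ and $\bar v\in B^\kappa$.
\end{enumerate}

We check that $A+B$ is $\cH$-pure. Suppose that $\bar u+\bar b\in\pi(H)$, with $\bar u\in A^\kappa$ and $\bar b\in B^\kappa$. Take $\bar m,\bar v$ from $(\star_1)$. Then
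\[
\bar u+\bar m=(\bar u+\bar b)-(\bar b-\bar m)\in A^\kappa\cap\pi(H),
\]
so $(\bar u+\bar m,\bar v')\in H$ for some $\bar v'\in A^\kappa$. Adding, we get $(\bar u+\bar b,\bar v+\bar v')\in H$. Claim~\ref{cl:pure} and coherence now give $M\st A+B\st N$.

List $B$ as $(b_i:i<\theta)$ with $b_0=a$. Associate with $a$ the partial function from $R^{(\theta)}$ to $A$ which sends $(r_i)$ to $\sum r_ib_i$ whenever this sum lies in $A$. There are at most $\lambda^\theta=\lambda$ such functions. If $a$ and $a'$ give the same function, then $b_i\mapsto b'_i$ extends to an isomorphism $A+B\to A+B'$ over $A$. It sends $a$ to $a'$, and both modules are strong in $N$. Hence $\gtp(a/M;N)=\gtp(a'/M;N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:almost}]
Combine Major Claim~\ref{mc:constr}(A) and Claim~\ref{cl:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ap}(1)]
Suppose that there are $\lambda^+$ types over a model $M$ of size $\lambda=\lambda^{2^\kappa}$. By amalgamation they are all realized in one $N\succcurlyeq M$, and hence in a model $\fC\succcurlyeq N$ as in Fact~\ref{f:monster}. By Major Claim~\ref{mc:constr}(B), $\fC$ satisfies Hypothesis~\ref{h:N} with $\theta=2^\kappa$. This contradicts Claim~\ref{cl:count}.
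\end{proof}

\section{Amalgamation implies locality}\label{sec:local}

In this section we prove Theorem~\ref{th:ap}(2).

\begin{hypothesis}\label{h:local}
\begin{enumerate}[(1)]
\item $\fK$ has amalgamation and $\theta=2^\kappa$.
\item $M\st N$, and $a,b\in N$ have the same type over every subset of $M$ of size $\leq2^\theta$.
\item $\fC\succcurlyeq N$ is given by Fact~\ref{f:monster} for $\mu=|N|+2^\theta$. We write $S^J$ for $S^J(\fC)$, and $\cH_J$ is as in Major Claim~\ref{mc:constr}(B).
\item $\fB$ is an elementary submodel of $(H(\chi),\in)$, for a large regular $\chi$. It has size $2^\theta$ and is closed under $\theta$-sequences. Among its elements are $R$, $\fC$, $M$, $a$, $b$, the set of strong submodels of $\fC$, and all ordinals $\leq2^\theta$.
\end{enumerate}
\end{hypothesis}

By amalgamation, any two types over $M$ are realized in a common extension. So it suffices to prove that $\gtp(a/M;\fC)=\gtp(b/M;\fC)$.

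We use two properties of $\fB$ repeatedly. Every element of $\fB$ of size $\leq2^\theta$ is a subset of $\fB$. If $H\in\fB$ is a subgroup of $\fC^J$, then every coset of $H$ which meets $\fB$ is an element of $\fB$.

\begin{notation}
Let $\fC_0=\fC\cap\fB$ and $M_0=M\cap\fB$. These are submodules, and $\fC^J\cap\fB=\fC_0^J$. Let $q:\fC\to\fC/\fC_0$ be the quotient map. For a submodule $A\subseteq\fC$ put $A^*=A\oplus q(A)$, and let
\[
P=\fC^*=\fC\oplus\fC/\fC_0.
\]
\end{notation}

We shall prove that $P\in\bK$ by approximating tuples of $P$ by tuples of $\fC$.

\begin{definition}
For $\bar y\in\fC^J$, let $F_{\bar y}$ be the filter on $\fC_0^J$ generated by the sets $Z\cap\fB$, where $\bar y\in Z\subseteq\fC^J$ and $Z\in\fB$. For $\bar z=(\bar x,q\bar y)\in P^J$ and $X\subseteq\fC^J$, say that $\bar z$ \emph{forces} $X$, written $\bar z\Vdash X$, if
\[
\{\bar y'\in\fC_0^J:\bar x+\bar y-\bar y'\in X\}\in F_{\bar y}.
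\]
The tuple $\bar z$ is \emph{good} if $\bar z\Vdash S^J$.
\end{definition}

The filter $F_{\bar y}$ is proper by elementarity, and $\theta^+$-complete because $\fB$ is closed under $\theta$-sequences. Adding $\bar c\in\fC_0^J$ to $\bar y$ translates $F_{\bar y}$ by $\bar c$, so forcing depends only on $\bar z$. The sets forced by $\bar z$ form a proper $\theta^+$-complete filter on $\fC^J$.

\begin{claim}\label{cl:force}
Let $\bar z=(\bar x,q\bar y)\in P^J$.
\begin{enumerate}[(1)]
\item If $\rho$ is the restriction to some of the copies of $\kappa$ in $J$ and $\rho\bar z\Vdash X$, then $\bar z\Vdash\rho^{-1}(X)$.
\item Let $H\in\fB$ be a subgroup of $\fC^J$ and let $C$ be any coset of $H$. If $\bar x\in C$ and $\bar y\in\fC_0^J+H$, then $\bar z\Vdash C$. Otherwise $\bar z$ forces the complement of $C$.
\item Let $G\in\fB$ be a subgroup of $\fC^J$ containing $\bar x$ and $\bar y$. Let $\cH\in\fB$ be a set of at most $\theta$ subgroups of $G$, and let $I\in\fB$ be a subgroup of $G$ of size $\leq2^\theta$. Then $\bar z$ forces exactly one $(\cH,I)$-cell of $G$. This cell is determined by which cosets $c+H$, with $c\in I$ and $H\in\cH$, are forced by $\bar z$.
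\item $\bar z$ forces the set of tuples which satisfy exactly the same linear equations as $\bar z$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) If $Z\in\fB$ witnesses $\rho\bar z\Vdash X$, then $\rho^{-1}(Z)$ witnesses $\bar z\Vdash\rho^{-1}(X)$.

(2) Put $C'=\bar x+\bar y-C$, a coset of $H$. Then $\bar x+\bar y-\bar y'\in C$ if and only if $\bar y'\in C'$. The two stated conditions together say exactly that $C'$ contains $\bar y$ and meets $\fB$. In that case $C'\in\fB$, so $C'\cap\fB\in F_{\bar y}$. Otherwise, either $C'$ misses $\fB$, or its complement belongs to $\fB$ and contains $\bar y$. In both cases $\fC_0^J\setminus C'\in F_{\bar y}$.

(3) By (2), $\bar z\Vdash G$. For $H\in\cH$, apply (2) to the subgroup $I+H$. Either $\bar z$ forces its complement, or $\bar x\in I+H$ and $\bar y\in\fC_0^J+I+H=\fC_0^J+H$. In the second case $\bar z$ forces $\bar x+H$, which has a representative in $I$. The intersection of these at most $\theta$ forced sets with $G$ is forced, hence non-empty, and so it is a cell. The remaining assertions hold because the filter is proper.

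(4) Let $\ell$ be a linear form, with solution group $H\in\fB$. By elementarity, $\ell(\bar y)\in\fC_0$ if and only if $\bar y\in\fC_0^J+H$. Thus, by (2), $\bar z$ forces $H$ if $\ell(\bar z)=0$, and forces its complement otherwise. There are at most $\kappa$ linear forms, so completeness applies.
\end{proof}

\begin{mclaim}\label{mc:sum}
\begin{enumerate}[(A)]
\item If $\bar z$ is good, then $\ran\bar z\in\bK$. If $\bar z,\bar z'$ are good and $\ran\bar z\subseteq\ran\bar z'$, then $\ran\bar z\st\ran\bar z'$.
\item For $A\in\{M,\fC\}$, every tuple in $(A^*)^\kappa$ extends to a good tuple in $(A^*)^{\kappa\sqcup\kappa}$.
\item $P\in\bK$, the range of every good tuple is strong in $P$, and $M^*\st P$.
\end{enumerate}
\end{mclaim}

\begin{proof}
(A) Apply Claim~\ref{cl:force}(1) and (4) to the concatenation $\bar z\bar z'$. We get a tuple $\bar u\bar u'$ in $\fC$ satisfying the same linear equations, such that both $\bar u$ and $\bar u'$ list strong submodels of $\fC$. Both assertions follow by coherence and invariance under isomorphisms. (For the first, take $\bar z'=\bar z$.)

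(B) Put $G=A^\kappa$ and
\[
X=S(\fC)\cap(G\times G),\qquad\cH=\{H\cap(G\times G):H\in\cH_{\kappa\sqcup\kappa}\}.
\]
The family $\cH$ is closed in $G\times G$ and has size $\leq\theta$. The trace on $G\times G$ of a coset of $H$ is empty or a coset of $H\cap(G\times G)$. So, by Major Claim~\ref{mc:constr}(B), $X$ is a union of $(\cH,I)$-cells for some $I\leq G\times G$ of size $\leq2^\theta$. Since $A\st\fC$, we have $\pi(X)=G$.

Let $\cH'=\{\pi(H):H\in\cH\}$. There are at most $2^\theta$ cells $Y\subseteq X$. By Claim~\ref{cl:proj}(3) there is a single $I'\leq G$ of size $\leq2^\theta$ such that every $\pi(Y)$ is a union of $(\cH',I')$-cells. By elementarity we may choose $I$, $I'$ and the sets $W_Y$ of Claim~\ref{cl:proj}(1) in $\fB$. Each of the cells $Y$ then belongs to $\fB$.

Let $\bar z=(\bar x,q\bar y)$ with $\bar x,\bar y\in G$. By Claim~\ref{cl:force}(3), $\bar z$ forces an $(\cH',I')$-cell. Hence $\bar z\Vdash\pi(Y)$ for some cell $Y\subseteq X$. In particular $\bar z$ forces $\pi(D_Y)$, which is a coset of $\pi(L_Y)$. By Claim~\ref{cl:force}(2), $\bar x\in\pi(D_Y)$, and after changing $\bar y$ modulo $\fC_0^\kappa$ we may assume that $\bar y\in\pi(L_Y)$.

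Lift $\bar x$ to $\hat x\in D_Y$ and $\bar y$ to $\hat y\in L_Y$, and put $\hat z=(\hat x,q\hat y)$. By Claim~\ref{cl:force}(1) and (2), $\hat z$ forces
\[
D_Y\cap\pi^{-1}(\pi(Y))\subseteq\bigcup_{w\in W_Y}(Y-w).
\]
Let $I''\in\fB$ be the subgroup generated by $I\cup W_Y$. Each $Y-w$ is a union of $(\cH,I'')$-cells, and $\hat z$ forces one such cell. So $\hat z\Vdash Y-w$ for a single $w\in W_Y$. Then $(\hat x+w,q\hat y)$ forces $Y$, and is therefore good. It has entries in $A^*$, and it extends $\bar z$ because $\pi(w)=0$.

(C) By (A) and (B), for $A\in\{M,\fC\}$ the ranges of the good tuples in $A^*$ form a $\st$-directed system with union $A^*$. Use this first for $A=\fC$ and then for $A=M$.
\end{proof}

\begin{claim}\label{cl:emb}
\begin{enumerate}[(1)]
\item The maps $e_0(x)=(x,0)$ and $e_1(x)=(x,qx)$ are $\fK$-embeddings $\fC\to P$.
\item If $\sigma\in\Aut(\fC)$ fixes $M_0$ pointwise, then
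\[
h(x,qy)=(x+\sigma y-y,\ qy)\qquad(x,y\in M)
\]
defines a $\fK$-embedding $h:M^*\to P$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The filter $F_{\bar0}$ is principal at $\bar0$, so $(\bar x,\bar0)$ is good whenever $\bar x\in S^\kappa$. Thus $e_0(\fC)$ is a directed union of strong submodels of $P$. The map $e_1$ is $e_0$ followed by the automorphism $(x,v)\mapsto(x,v+qx)$ of $P$.

(2) Since $\sigma$ fixes $M\cap\ker q=M_0$, the map $h$ is a well-defined injective homomorphism. By Major Claim~\ref{mc:sum} it suffices to show that $h$ sends good tuples to good tuples.

Let $\bar z=(\bar x,q\bar y)$ with $\bar x,\bar y\in M^J$, and let $H\in\cH_J$. Suppose that $\bar y\in\fC_0^J+H$. The coset $\bar y+H$ belongs to $\fB$ and meets $M^J$. By elementarity it contains some $\bar y_0\in M_0^J$. As $H$ is invariant,
\[
\sigma\bar y-\bar y=\sigma(\bar y-\bar y_0)-(\bar y-\bar y_0)\in H.
\]
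By Claim~\ref{cl:force}(2), $\bar z$ and $h\bar z$ force the same cosets of $H$. If instead $\bar y\notin\fC_0^J+H$, neither tuple forces any coset of $H$.

Choose $I\in\fB$ of size $\leq2^\theta$ such that $S^J$ is a union of $(\cH_J,I)$-cells. By Claim~\ref{cl:force}(3), $\bar z$ and $h\bar z$ force the same cell. So if one of them is good, so is the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ap}(2)]
The set $M_0$ lies in a strong submodel of $M$ of size $\leq2^\theta$. By Hypothesis~\ref{h:local}(2) and Fact~\ref{f:monster}(3), there is $\sigma\in\Aut(\fC)$ which fixes $M_0$ pointwise and sends $a$ to $b$. We first prove:
\begin{enumerate}[$(\star_1)$]
\item there is an endomorphism $g$ of $\fC$ which is the identity on $M$ and agrees with $\sigma$ on $\fC_0$.
\end{enumerate}

Let $h$ be as in Claim~\ref{cl:emb}(2). Since $M^*\st P$, amalgamation gives $P'\succcurlyeq P$ and a $\fK$-embedding $k:P\to P'$ extending $h$. We may assume that $|P'|\leq|\fC|+\mu$. Choose $A\st\fC$ of size $\leq\mu$ containing $M\cup\sigma(\fC_0)$. Then $e_0(A)\st P'$. By Fact~\ref{f:monster}(2) there is a $\fK$-embedding $e:P'\to\fC$ with $e(x,0)=x$ for $x\in A$. Define
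\[
g(x)=e\bigl((\sigma x,qx)-k(0,qx)\bigr).
\]
For $m\in M$ we have $k(0,qm)=(\sigma m-m,qm)$, so $g(m)=e(m,0)=m$. For $x\in\fC_0$ we have $qx=0$, so $g(x)=e(\sigma x,0)=\sigma x$. This proves $(\star_1)$.

As $g-\sigma$ vanishes on $\fC_0$, it equals $d\circ q$ for some homomorphism $d:\fC/\fC_0\to\fC$. The map $\tau(x,v)=(\sigma x+dv,\,v)$ is an automorphism of $P$. Hence $e_2=\tau\circ e_1$ is a $\fK$-embedding $\fC\to P$, and
\[
e_2(x)=(g(x),qx).
\]
The embeddings $e_1$ and $e_2$ agree on $M$. Since $a,b\in\fC_0$, we have $e_2(a)=(b,0)=e_1(b)$. After renaming the elements of $P$ so that $e_1$ is the identity on $M$, these embeddings witness $\gtp(a/M;\fC)=\gtp(b/M;\fC)$.
\end{proof}

\section{Counterexamples to stronger statements}\label{sec:examples}

\begin{notation}
Fix an infinite cardinal $\kappa$, and let $R$ be the free associative $\mathbb F_2$-algebra on $t$ and $p_i$ for $i<\kappa$. Given a set $\Lambda$ of size $\leq2^\kappa$, fix distinct functions $\eta_\beta:\kappa\to\mathbb F_2$ for $\beta\in\Lambda$. For an $R$-module $N$ put
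\[
N_\beta=\{x\in N:p_ix=\eta_\beta(i)x\text{ for all }i<\kappa\}.
\]
Call $N$ \emph{$\Lambda$-graded} if $N=\bigoplus_{\beta\in\Lambda}N_\beta$. Any finitely many $N_\beta$ are separated by products of the operators $p_i$ and $1-p_i$. So submodules of graded modules are graded, and homomorphisms preserve degrees. A $\Lambda$-graded module is thus just a $\Lambda$-graded $\mathbb F_2$-vector space with a linear operator $t$.
\end{notation}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(1)]
Let $\theta=2^\kappa$ and $\Lambda=(\theta+1)\cup\{*\}$. For $\alpha\leq\theta$ put $V_\alpha(N)=\sum_{\alpha\leq\beta\leq\theta}tN_\beta$. Let $\bK$ consist of the $\Lambda$-graded modules $N$ such that $tN\subseteq N_*$, $tN_*=0$, and each $x\in N_*$ has a largest $\alpha\leq\theta$ with $x\in V_\alpha(N)$. Denote this $\alpha$ by $v_N(x)$. Let $M\st N$ mean that $M$ is a submodule of $N$ and $v_M\subseteq v_N$.

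\smallskip\noindent
$(\star_1)$ \emph{$(\bK,\st)$ is an AEC with L\"owenheim--Skolem number $\kappa$.}

Coherence is clear. The chain axioms hold because $V_\alpha$ commutes with unions of chains. A submodule $M\subseteq N$ is strong as soon as every $x\in M_*$ lies in $V_{v_N(x)}(M)$, and this needs finitely many witnesses for each $x$.

\smallskip\noindent
$(\star_2)$ \emph{$(\bK,\st)$ has amalgamation.}

Let $M\st N^1,N^2$, and let $Q$ be the pushout of modules. Then $V_\alpha(Q)=V_\alpha(N^1)+V_\alpha(N^2)$. If $x_1+x_2\in N^1$ with $x_\ell\in V_\alpha(N^\ell)$, then $x_2\in M\cap V_\alpha(N^2)=V_\alpha(M)$. Hence $V_\alpha(Q)\cap N^1=V_\alpha(N^1)$, and symmetrically for $N^2$.

For $x\in Q_*$ put $v(x)=\sup\{\alpha:x\in V_\alpha(Q)\}$. This function extends $v_{N^1}$ and $v_{N^2}$, and $v(x+y)\geq\min(v(x),v(y))$. For each $x\in Q_*$ adjoin a new basis vector $w_x$ of degree $v(x)$ with $tw_x=x$. The resulting module $Q'$ satisfies $V_\alpha(Q')=\{x:v(x)\geq\alpha\}$, so it is an amalgam in $\bK$.

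\smallskip\noindent
$(\star_3)$ \emph{If $\lambda\geq\kappa$ and $\lambda^\theta>\lambda$, then $(\bK,\st)$ is not $\lambda$-stable.}

Let $\rho\leq\theta$ be the least cardinal with $\lambda^\rho>\lambda$. The tree $T={}^{<\rho}\lambda$ has size $\lambda$. For non-zero $f\in\mathbb F_2^T$ let $v(f)$ be the least length of a sequence in the support of $f$, and let $v(0)=\theta$. Adjoining vectors $w_f$ as above gives $N\in\bK$ with $N_*=\mathbb F_2^T$ and $v_N=v$.

For $s\in{}^{\leq\rho}\lambda$, let $f_s$ be the characteristic function of the set of initial segments of $s$ that lie in $T$. Choose $M\st N$ of size $\lambda$ containing $f_s$ for all $s\in T$. Given distinct $\nu,\nu'\in{}^\rho\lambda$, choose $i<\rho$ such that $s=\nu{\restriction}i$ is not an initial segment of $\nu'$. Then
\[
v(f_\nu-f_s)=i+1>v(f_{\nu'}-f_s).
\]
Strong embeddings preserve $v$, so $f_\nu$ and $f_{\nu'}$ have different types over $M$. This gives $\lambda^\rho>\lambda$ types.

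\smallskip
Stability in the remaining cardinals is Theorem~\ref{th:ap}(1).
\end{proof}

The next construction codes labelled trees into modules, in the spirit of \cite{GS}.

\begin{proof}[Proof of Theorem~\ref{th:sharp}(2)]
Let $\Lambda$ be the ordinal $\omega+\alpha+2$, and let $\bK$ be the class of all $\Lambda$-graded modules. On $N\in\bK$ define two binary relations. In both, the first argument $x$ is a non-zero homogeneous element, and the definition is by recursion on its degree $\beta$.
\begin{enumerate}[(a)]
\item $x\trianglelefteq y$ if $y\in N_\beta$ and $r(x',y)$ holds for every homogeneous $x'$ of degree $<\beta$ with $tx'=x$.
\item $r(x,y)$ if there is $y'$ with $ty'=y$ and $x\trianglelefteq y'$.
\end{enumerate}
Let $M\st N$ mean that $M$ is a submodule of $N$ and that both relations of $M$ are the restrictions of those of $N$.

\smallskip\noindent
$(\star_1)$ \emph{$(\bK,\st)$ is an AEC with L\"owenheim--Skolem number $\kappa$.}

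Coherence is clear. By induction on the degree, the relations of the union of a $\st$-chain restrict to those of each member. This gives both chain axioms. By a similar induction, a submodule $M\subseteq N$ is strong provided that, for pairs from $M$, it contains a counterexample $x'$ for each failure of the universal condition in (a), and a witness $y'$ for each true instance of (b), both computed in $N$. This needs at most two new elements for each pair.

\smallskip
By a \emph{tree} we mean a rooted tree labelled by ordinals in $\Lambda$, in which children have smaller labels than their parents. Write $T\to T'$ if there is a label-preserving map which sends the root to the root and preserves the parent relation. A family of disjoint trees gives a module $N\in\bK$: its basis is the set of nodes, graded by their labels, and $t$ sends each node to its parent and each root to $0$. Let $T_s$ be the subtree with root $s$.

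\smallskip\noindent
$(\star_2)$ \emph{If $s,s'$ are roots of trees in the family, then $s\trianglelefteq s'$ if and only if $T_s\to T_{s'}$.}

A map $T_s\to T_{s'}$ extends to an endomorphism $h$ of $N$ which vanishes on the other trees. By induction on the degree, $x\trianglelefteq hx$ for all non-zero homogeneous $x$. In particular $s\trianglelefteq s'$.

For the converse we show, by induction on the label of an arbitrary node $s$, that $s\trianglelefteq y$ implies $T_s\to T_u$ for every node $u$ in the support of $y$. For each child $s_1$ of $s$ there is $y_1$ with $ty_1=y$ and $s_1\trianglelefteq y_1$. Some child $u_1$ of $u$ lies in the support of $y_1$, and $T_{s_1}\to T_{u_1}$ by induction. These maps combine to give $T_s\to T_u$.

\smallskip\noindent
$(\star_3)$ \emph{For each $\beta\leq\alpha$ there is a set $\mathcal T_\beta$ of $\beth_\beta$ trees with root label $\omega+\beta$, with no maps between distinct members.}

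For $\beta=0$ use the two-node trees whose leaf has label $n<\omega$. Given $\mathcal T_\beta$, list it without repetitions as $(T_{i,\ell}:i<\beth_\beta,\ \ell<2)$. For each $f:\beth_\beta\to2$, put into $\mathcal T_{\beta+1}$ the tree whose immediate subtrees are the $T_{i,f(i)}$. For limit $\beta$, use the trees with a single immediate subtree, taken from $\bigcup_{\gamma<\beta}\mathcal T_\gamma$.

\smallskip
Now let $\kappa\leq\lambda\leq\beth_\alpha$, and choose distinct $T_i\in\mathcal T_\alpha$ for $i<\lambda$. For $u\subseteq\lambda$ form a tree whose root $s_u$ has label $\omega+\alpha+1$ and whose immediate subtrees are copies of the $T_i$ with $i\in u$. Let $N$ be the module given by all these trees. Choose $M\st N$ of size $\lambda$ containing every $s_{\{i\}}$. By $(\star_2)$ and $(\star_3)$, $s_{\{i\}}\trianglelefteq s_u$ if and only if $i\in u$. Strong embeddings preserve $\trianglelefteq$ and its negation, so the $s_u$ realize $2^\lambda$ types over $M$ in $N$.
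\end{proof}

The idea of obtaining non-locality from short exact sequences is due to Baldwin and Shelah \cite{BS}. Failures up to a large cardinal were obtained for AECs of other structures by Boney and Unger \cite{BU}, building on work of Shelah. Rigidity of products of copies of $\mathbb Z$ is also behind the examples of \cite{HMW2}.

\begin{proof}[Proof of Theorem~\ref{th:nonlocal}]
Now let $R$ be the ring of lower triangular $2\times2$ integer matrices. Its modules are triples $(W,V,f)$, where $f:W\to V$ is a homomorphism of abelian groups. Let $\bK$ consist of the triples in which $\ker f\cong\mathbb Z$ and $f$ is either zero or surjective. Let $M\st N$ mean that $M$ is a submodule of $N$ with the same kernel.

Along a chain the kernel is constant, and $f$ is either always zero or eventually surjective. For any subgroup $V_0\leq V$, the pair $(f^{-1}(V_0),V_0)$ gives a strong submodel. It follows that $\fK=(\bK,\st)$ is an AEC with $\LS(\fK)=\aleph_0$.

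Let $\lambda$ be an infinite cardinal with no measurable cardinal $\leq\lambda$. Then every countably complete ultrafilter on $\lambda^+$ is principal. Let $V$ be the quotient of $\mathbb Z^{\lambda^+}$ by the subgroup of functions with bounded support, and let $g\in V$ be the class of the constant function $1$. Put
\[
N=(V\oplus\mathbb Z,\ V,\ \text{projection}),\qquad M=(0\oplus\mathbb Z,\ V,\ 0).
\]
Then $M\st N$. Consider $a=(g,0)$ and $b=(g,1)$ in $V\oplus\mathbb Z$.

\smallskip\noindent
$(\star_1)$ \emph{$a$ and $b$ have the same type over every $A\subseteq M$ of size $\leq\lambda$.}

Choose $V_0\leq V$ of size $\leq\lambda$ containing $g$ and the $V$-components of the elements of $A$. Choose representatives for the elements of $V_0$, using the constant function $1$ for $g$. At all sufficiently large coordinates these representatives respect addition. Evaluation at such a coordinate gives a homomorphism $h:V_0\to\mathbb Z$ with $h(g)=1$. The map $(v,n)\mapsto(v,n+h(v))$, together with the identity of $V_0$, is an automorphism of the strong submodel $(V_0\oplus\mathbb Z,V_0)$. It fixes $A$ pointwise and sends $a$ to $b$.

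\smallskip\noindent
$(\star_2)$ \emph{$\gtp(a/M;N)\neq\gtp(b/M;N)$.}

Suppose that $M\st N'=(W',V',f')$ and $c\in W'$ satisfies $f'(c)=g$. Then $f'$ is surjective. Strong extensions have the same kernel, so the preimage of $V$ does not change in any strong extension of $N'$. Hence the following property depends only on $\gtp(c/M;N')$: there is a homomorphism $s:V\to W'$ with $f's=\mathrm{id}_V$ and $s(g)=c$.

The element $a$ has this property. If $b$ had it, there would be a homomorphism $V\to\mathbb Z$ sending $g$ to $1$. By Fact~\ref{f:eda}, its composite with $\mathbb Z^{\lambda^+}\to V$ would be a combination of finitely many coordinate projections. This composite vanishes on functions of finite support, so it would be zero, a contradiction.

\smallskip
By $(\star_1)$ and $(\star_2)$, $\fK$ is not $\lambda$-local.
\end{proof}

\end{document}
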